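\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\au}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\BMO}{{\rm BMO}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{The sharp John--Nirenberg constant of a Euclidean ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find, in every dimension, the John--Nirenberg constant of $\BMO$ on the unit ball of $\R^n$, equipped with the quadratic norm over all sub-balls. It equals $\sqrt{\pi^2/3-11/4}$ for $n=2$ and $\sqrt{13}/6$ for $n=3$, and it is asymptotic to $n^{-1/2}$. Every bounded $C^2$ domain has the same constant. On the ball we also prove the endpoint estimate, which gives the optimal rate of growth of the monotone rearrangement.
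\end{abstract}

\maketitle

\section{Introduction}
In what follows, $I=[0,1]$ and $\BB$ is the open unit ball of $\R^n$. The letter $B$ denotes an open Euclidean ball, $r(B)$ is its radius, and $cB$ is the concentric ball of radius $cr(B)$. The Lebesgue average of $\phi$ over a set $E$ is written $\av{\phi}E$.

Let $\Omega\subset\R^n$ be a bounded domain. For a real-valued function $\phi$ on $\Omega$, put
\begin{equation}\label{norm}
\sigma_B(\phi)=\inf_{c\in\R}\av{(\phi-c)^2}B^{1/2},\qquad \|\phi\|_\Omega=\sup_{B\subset\Omega}\sigma_B(\phi).
\end{equation}
The space $\BMO(\Omega)$ consists of all $\phi$ with $\|\phi\|_\Omega<\infty$. Its \emph{John--Nirenberg constant} is the supremum of those $\lambda$ for which
\begin{equation}\label{JN}
\sup\big\{\av{e^{\lambda(\phi-\av{\phi}\Omega)}}\Omega\colon \|\phi\|_\Omega\le1\big\}<\infty.
\end{equation}
It measures the possible growth at $0$ of the decreasing rearrangement
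$$
\phi^*(t)=\inf\{s\colon |\{\phi>s\}|\le t|\Omega|\},\qquad t\in I.
$$

On an interval, rearrangement does not increase the norm. This was proved by Klemes~\cite{Kl} for the $L^1$-based norm and by Stolyarov and Zatitskiy~\cite{StZ} for the norm~\eqref{norm}. Abdrakhmanov, Slavin, and Zatitskii~\cite{ASZ} proved it with the square in~\eqref{norm} replaced by any even convex function. The main use of such theorems is to find sharp constants, and in dimension one this has been done. The John--Nirenberg constant of $\BMO(I)$ is $1$, by Slavin and Vasyunin~\cite{SV}, and the sharp distributional estimate is due to Vasyunin and Volberg~\cite{VV}. For the $L^1$-based norm the constant is $2/e$, by Korenovskii~\cite{Ko}; see also~\cite{Le}. In all these results the critical rate is that of the logarithm.

Finding the constant in higher dimensions is a long-standing problem. Sharp results are available for variants that keep a one-dimensional or martingale structure: all rectangles~\cite{KoB}, dyadic cubes~\cite{SVa}, and heat or Poisson averages~\cite{SZ}. We know of no earlier determination of the constant for balls or for cubes in any dimension $n\ge2$. Here we solve the problem for balls.

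To describe the answer, consider $\log y_n$ on the half-space $\R^n_+=\{y_n>0\}$. Take a ball of diameter $t$ tangent to the boundary. On it, the variable $z=y_n/t$ has the beta density
\begin{equation}\label{beta}
p(z)=\frac{\Gamma(2a)}{\Gamma(a)^2}\,\big(z(1-z)\big)^{a-1},\qquad a=\frac{n+1}2.
\end{equation}
Let $\ve_n$ be the standard deviation of $\log z$. With $\psi=\Gamma'/\Gamma$, we have
\begin{equation}\label{eps}
\ve_n^2=\psi'\Big(\frac{n+1}2\Big)-\psi'(n+1)=\sum_{j=0}^\infty\Big(\frac{4}{(2j+n+1)^2}-\frac1{(j+n+1)^2}\Big).
\end{equation}
Thus
$$
\ve_1=1,\qquad \ve_2=\sqrt{\frac{\pi^2}3-\frac{11}4}=0.7347\ldots,\qquad \ve_3=\frac{\sqrt{13}}6=0.6009\ldots,
$$
and $\ve_n\sqrt n\to1$. Our main theorem says that nothing does better than this logarithm.

\begin{theorem}\label{main}
Let $n\ge2$. The John--Nirenberg constant of $\BMO(\BB)$ is $\ve_n$. Moreover, there is $C_n\ge1$ such that every $\phi$ with $\|\phi\|_\BB\le1$ satisfies
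\begin{equation}\label{weak}
|\{y\in\BB\colon \phi(y)-\av{\phi}\BB>s\}|\le C_n\,e^{-\ve_ns}\,|\BB|,\qquad s>0,
\end{equation}
and hence
$$
\phi^*(t)\le\av{\phi}\BB+\frac1{\ve_n}\log\frac{C_n}t,\qquad 0<t<1.
$$

Furthermore, let $\Omega\subset\R^n$ be any bounded domain with $C^2$ boundary. Then \eqref{JN} holds for $0<\lambda<\ve_n$, and there is a function $\phi$ with $\|\phi\|_\Omega\le1$ for which $e^{\ve_n\phi}$ is not integrable.
\end{theorem}

The extremal function also shows that the one-dimensional rearrangement theorem fails for the ball in every higher dimension.

\begin{corollary}\label{rearr}
For every $n\ge2$ there is a non-constant $\phi\in\BMO(\BB)$ such that
$$
\|\phi^*\|_I\ge\ve_n^{-1}\|\phi\|_\BB>\sqrt{n-\tfrac12}\;\|\phi\|_\BB.
$$
\end{corollary}

\begin{remark}
The value $\ve_n$ is produced by the boundary: on compact subsets of $\Omega$ the admissible exponent is strictly larger (Corollary~\ref{cor_int}). We do not determine that interior exponent, the constant for cubes, or the best $C_n$ in~\eqref{weak}.
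\end{remark}

The closest earlier work is that of Slavin and Zatitskii~\cite{SZ}. They compared balls with Gaussians and showed that the John--Nirenberg constant for balls in $\R^n$ decays no faster than $n^{-1/2}$. We use their idea away from the boundary, with explicit constants. For cubes, a lower bound of the same order goes back to Wik~\cite{Wik}. The dependence on the dimension is discussed further in~\cite{CSS}, and for the rearrangement operator in~\cite{BDG}. The domains on which~\eqref{JN} holds for some $\lambda>0$ are studied in~\cite{SS,Bu}.

The new part of the argument is at the boundary. Among functions of $y_n$ alone, the optimality of the logarithm comes from the Cauchy--Schwarz inequality on tangent balls. The difficulty is to show that oscillation along the boundary cannot help. To do so, we differentiate an exponential mean of $\phi$ with respect to the distance to the boundary, as one does for Bloch functions (see~\cite[Chapter~8]{Po}). There is no Laplace equation here. Its role is played by an exact conservation law for averages over tangent balls. After a linear correction to the exponential, the gain from oscillation becomes an explicit quadratic form, and this form is smaller than the defect in the Cauchy--Schwarz inequality.

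We treat the interior in Section~\ref{interior} and a flat boundary in Sections~\ref{half} and~\ref{numbers}. Section~\ref{general} passes to curved boundaries and constructs the extremal function.

\section{Proof away from the boundary}\label{interior}
From now on $n\ge2$, and we write $\ve=\ve_n$ and $\theta=\ve^{-2}$. Thus $\theta=1.852304\ldots$ for $n=2$ and $\theta=36/13$ for $n=3$. In general,
\begin{equation}\label{theta}
\theta>n-\frac12+\frac1{n+1}.
\end{equation}
Indeed, let $N=n+1\ge3$. Since $t/(1-e^{-t})\le1+t/2+t^2/12$ for $t>0$,
$$
\ve^2=\int_0^\infty\frac{t\,(e^{-Nt/2}-e^{-Nt})}{1-e^{-t}}\,dt\le\frac1N+\frac3{2N^2}+\frac7{6N^3}.
$$
The product of the right-hand side and $N-\frac32+\frac1N$ is $1-(N^2+3N-14)/(12N^4)<1$.

We will use the following standard fact. If $\sigma_{B'}(\phi)\le L$ for all $B'\subset B$, then
\begin{equation}\label{chain}
\av{(\phi-\av{\phi}B)^2}{B'}^{1/2}\le C(n)\,L\log\frac{2r(B)}{r(B')},\qquad B'\subset B.
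\end{equation}
It follows by joining $B'$ to $B$ through nested balls whose radii at most double at each step.

It is convenient to work with a class that tolerates cutoffs and changes of variables. Let $G$ be $\R^n$ or $\R^n_+$, and let $A\ge1$. We write $\phi\in\cS(G,A)$ if $\phi$ is a function on $G$ that vanishes outside $\BB$, satisfies $\int\phi^2\le A$, and obeys
\begin{equation}\label{class}
\sigma_B(\phi)\le1+A\sqrt{r(B)}
\end{equation}
for all $B\subset G$. Until Section~\ref{general}, constants $C$ depend only on $n$, $A$, and the exponent $\lambda$.

\begin{lemma}\label{cutoff}
Suppose that $\phi$ satisfies \eqref{class} and $\av{\phi^2}B\le A\,r(B)^{-1/2}$ for all $B\subset G\cap2\BB$. Then $\phi$ coincides on $G\cap\frac12\BB$ with an element of $\cS(G,A')$, where $A'=A'(n,A)$.
\end{lemma}
\begin{proof}
Take a Lipschitz function $0\le\varrho\le1$ that is supported in $\BB$ and equals $1$ on $\frac12\BB$. Summing over a Whitney cover gives $\int_{G\cap\BB}\phi^2\le C$. This bounds $\sigma_B(\varrho\phi)$ for $r(B)\ge\frac12$. A smaller ball that meets $\BB$ lies in $2\BB$. Freezing $\varrho$ at its center, we get
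$$
\sigma_B(\varrho\phi)\le\sigma_B(\phi)+Cr(B)\av{\phi^2}B^{1/2}\le1+C\sqrt{r(B)}.\qedhere
$$
\end{proof}

The next lemma is an explicit comparison of Gaussians with balls, in the spirit of~\cite{SZ}. Put
$$
M=1+\tfrac49(1+\log2)=1.7525\ldots\quad\text{if }n=2,\qquad M=1+\tfrac n2\quad\text{if }n\ge3.
$$
By~\eqref{theta} and the value of $\theta$ for $n=2$, we have $M<\theta$.

\begin{lemma}\label{gauss}
Let $\gamma$ be the standard Gaussian measure on $\R^n$. There is a measure $m$ on $(0,\infty)$, of mass $M$ and with finite first moment, such that for every bounded $\phi$,
$$
\Var_\gamma\phi\le\int_0^\infty\sigma_{r\BB}(\phi)^2\,dm(r).
$$
\end{lemma}
\begin{proof}
Let $B_v=\{|y|^2/2<v^{2/n}\}$, a ball whose volume is proportional to $v$. Put $u(v)=\av{\phi}{B_v}$ and $V(v)=\sigma_{B_v}(\phi)^2$. The measure $\gamma$ is the mixture of the uniform distributions on the $B_v$, with $v^{2/n}$ following the gamma law of parameter $n/2+1$. Denote the law of $v$ by $\mu$. Then
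$$
\Var_\gamma\phi=\int V\,d\mu+\Var_\mu u.
$$
The derivatives $vu'$ and $(vV)'$ are the averages over $\partial B_v$ of $\phi-u$ and $(\phi-u)^2$, respectively. Hence
\begin{equation}\label{hardy}
\int_0^w(vu')^2\,dv\le wV(w).
\end{equation}

Let $f'>0$. For $v_1<v_2$ we have $(u(v_2)-u(v_1))^2\le(f(v_2)-f(v_1))\int_{v_1}^{v_2}u'^2/f'$. Integrating gives the well-known bound (see~\cite{CP})
$$
\Var_\mu u\le\int_0^\infty(vu')^2j(v)\,dv,\qquad j(v)=\frac1{v^2f'(v)}\int_v^\infty\Big(f-\int f\,d\mu\Big)d\mu.
$$
For $n\ge3$ take $f=v^{2/n}$. Then $j(v)=\frac n2e^{-v^{2/n}}/\Gamma(\frac n2+1)$ and $\int j=\frac n2$. For $n=2$ we have $d\mu=ve^{-v}dv$, and we take $f=-e^{-v/2}$. Then
$$
j(v)=\frac89\int_0^{1/2}\Big(\frac32-x\Big)e^{-(1-x)v}\,dx,\qquad\int j=\frac49(1+\log2).
$$
In both cases $j$ decreases rapidly to zero, so \eqref{hardy} yields $\Var_\mu u\le\int V(w)\,w\,|j'(w)|\,dw$. The measure $w|j'(w)|\,dw$ has mass $\int j=M-1$. Add it to $\mu$ and pass from the variable $v$ to the radius.
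\end{proof}

\begin{lemma}\label{lem_int}
If $0<\lambda<M^{-1/2}$ and $\phi\in\cS(\R^n,A)$, then $\int_\BB e^{\lambda\phi}\le C$.
\end{lemma}
\begin{proof}
Truncation preserves the class, so we may assume that $\phi$ is bounded. Fix $\sigma$ with $M<\sigma^2<\lambda^{-2}$. By Lemma~\ref{gauss} and~\eqref{class}, there is $\tau=\tau(n,A,\lambda)>0$ such that $\phi$ has variance at most $\sigma^2$ with respect to every translate of the heat kernel at every time up to $\tau$.

Let $\xi$ be a Brownian motion started at the origin. Put $X=\phi(\xi_\tau)-\E\phi(\xi_\tau)$. Consider the bounded continuous martingale $\E(X\,|\,\mathcal F_t)$, $0\le t\le\tau$, and let $X^*$ be its maximum. We use a classical computation with the running maximum, as in~\cite{AY}. Stopping at the level $T\ge0$ and using the Markov property, we get
$$
\E\big[((X-T)^2-\sigma^2)\,\mathbf 1_{\{X^*\ge T\}}\big]\le0.
$$
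Integration against $\lambda e^{\lambda T}dT$ gives
$$
\E\,e^{\lambda X^*}\big((X^*-X-\lambda^{-1})^2+\lambda^{-2}-\sigma^2\big)\le\E\big((X+\lambda^{-1})^2+\lambda^{-2}-\sigma^2\big)\le2\lambda^{-2}.
$$
Therefore $\E e^{\lambda X}\le2/(1-\lambda^2\sigma^2)$. It remains to note that $|\E\phi(\xi_\tau)|\le C$ and that the density of $\xi_\tau$ is bounded below on $\BB$.
\end{proof}

Rescaling $B$ to $2\BB$ and combining \eqref{chain} with Lemmas~\ref{cutoff} and~\ref{lem_int}, we obtain a local statement. Note that $M^{-1/2}>\ve$.

\begin{corollary}\label{cor_int}
Let $r(B)\le2$, and let $\phi$ satisfy \eqref{class} on all balls contained in $B$. Then
$$
\av{e^{\lambda(\phi-\av{\phi}B)}}{\frac14B}\le C,\qquad0<\lambda<M^{-1/2}.
$$
\end{corollary}

\section{Proof for the half-space}\label{half}
Write $Y=(\eta,z)\in\R^{n-1}\times\R$, and let
$$
U=\{Y\colon|Y|^2<z\}
$$
be the ball of diameter $1$ tangent to $\{z=0\}$ at the origin. In this section and the next, $\au{\cdot}$ is the average over $U$ and $\|f\|^2=\au{f^2}$. For functions of $z$ alone, $\au{\cdot}$ is integration against the density~\eqref{beta}. Put
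$$
S=z(1-z),\qquad P=S-|\eta|^2,\qquad h=\au{\log z}-\log z.
$$
Thus $P$ vanishes on $\partial U$, $\au h=0$, and $\|h\|=\ve$. Next, let
$$
H(z)=\int_0^zhp,\qquad W=\frac{\theta H}{2Sp}.
$$
The function $W$ is smooth on $(0,1]$, is $O(\log\frac1z)$ as $z\to0$, and satisfies
\begin{equation}\label{ode}
2SW'+2a(1-2z)W=\theta h.
\end{equation}
Our kernels are
\begin{equation}\label{kernels}
\begin{gathered}
K=\frac{2aP}z,\qquad k=K(W-1),\qquad D=2a(K-1),\\
\alpha=\frac{4a\eta}z,\qquad\beta=\frac{\eta P}{2S}\,(2aW+\theta h).
\end{gathered}
\end{equation}
All of them belong to $L^2(U)$; the last two take values in $\R^{n-1}$.

We record their averages. Integration by parts gives
\begin{equation}\label{rule}
\int_0^1Hg'\,dz=-\au{hg}
\end{equation}
for the functions $g$ used below, all of which are polynomials in $z$ and $\log z$. We have $\au{zh}=-\frac12\big(\frac1a-\frac1{2a}\big)=-\frac1{4a}$. Taking $g=\log z$ and $g=z$ in~\eqref{rule}, we get
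\begin{equation}\label{Wmom}
\au{(1-z)W}=\frac12,\qquad\au{SW}=\frac\theta{8a}.
\end{equation}
The average of $K$ over the horizontal slice of $U$ at height $z$ is $2(1-z)$. Hence
\begin{equation}\label{means}
\au K=1,\qquad\au k=\au D=0,\qquad\au{hD}=1.
\end{equation}

The third identity in the next lemma is the conservation law mentioned in the introduction.

\begin{lemma}\label{ident}
For every $f\in C^1(\overline U)$,
\begin{gather*}
\au{K\nabla_\eta f}=\au{\alpha f},\qquad-\au{K\,Y\cdot\nabla f}=\au{Df},\\
-\au{(K+k)\,Y\cdot\nabla f}=\theta\au{hf}-\au{\beta\cdot\nabla_\eta f}.
\end{gather*}
\end{lemma}
\begin{proof}
We have $\nabla_\eta K=-\alpha$ and $\dv(KY)=D$. By~\eqref{ode},
$$
Z:=KWY-(\beta,0)=P\,(-\eta W',\,2aW).
$$
Since $\dv_\eta(\eta P)=2aP-2S$,
$$
\dv Z=-(2aP-2S)W'+2a(1-2z)W+2aPW'=\theta h.
$$
Both $K$ and $Z$ are bounded. Away from the origin they are smooth and vanish on $\partial U$. The identities follow by integrating by parts in $U\cap\{z>\delta\}$ and letting $\delta\to0$.
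\end{proof}

The following inequalities are the only further property of the kernels that we need. They are proved in Section~\ref{numbers}.

\begin{lemma}\label{key}
For every $n\ge2$,
\begin{gather}
\|\alpha_1\|\,\|\beta_1\|+\au{\alpha_1\beta_1}<\theta,\label{odd}\\
\|k\|\,\|D\|+\au{kD}<\theta,\qquad4\|k\|^2<\theta.\label{even}
\end{gather}
\end{lemma}

For any $f_1,f_2\in L^2(U)$, the largest eigenvalue of the quadratic form $\chi\mapsto\au{f_1\chi}\au{f_2\chi}$ is at most $\frac12(\|f_1\|\|f_2\|+\au{f_1f_2})$. The functions $k$ and $D$ are even in every $\eta_i$, while $\alpha_i$ and $\beta_i$ are odd in $\eta_i$ and even in the other coordinates of $\eta$. So the $n$ pairs $(k,D)$, $(\alpha_i,\beta_i)$ span mutually orthogonal subspaces. By Lemma~\ref{key}, and because $\ve\theta=1/\ve$, we can fix a number $\lambda=\lambda(n)$ such that
\begin{equation}\label{lambda}
\ve<\lambda<M^{-1/2},\qquad2\lambda\|k\|<1,
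\end{equation}
and
\begin{equation}\label{form}
\lambda\big(\au{k\chi}\au{D\chi}+\au{\alpha\chi}\cdot\au{\beta\chi}\big)\le\frac{\|\chi\|^2}{2\ve}\qquad\text{for all }\chi\in L^2(U).
\end{equation}

For $x\in\R^{n-1}$ and $t>0$, let $B_{x,t}=(x,0)+tU$. Given $\phi$ on $\R^n_+$, put
$$
f(Y)=f_{x,t}(Y)=\phi(x+t\eta,tz),\qquad v(x,t)=\au{Kf}.
$$
Thus $v(x,t)$ is a weighted average of $\phi$ over the tangent ball $B_{x,t}$.

\begin{lemma}[Integral means]\label{growth}
If $\phi\in\cS(\R^n_+,A)$, then
$$
\int_{|x|<3}e^{\lambda v(x,t)}\,dx\le Ct^{-\lambda/\ve},\qquad0<t\le2.
$$
\end{lemma}
\begin{proof}
Define
$$
q(x,t)=\au{kf}-\frac{\au{kh}}\ve,\qquad w(x,t)=\au{\beta f},\qquad\Phi(t)=\int_{|x|<3}e^{\lambda v}(1+\lambda q)\,dx.
$$
Suppose first that $\phi$ is any smooth function with compact support in $\R^n_+\cap\BB$. Then $t\partial_tf=Y\cdot\nabla f$ and $t\nabla_xf=\nabla_\eta f$, so Lemma~\ref{ident} gives
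$$
t\nabla_xv=\au{\alpha f},\qquad-t\partial_tv=\au{Df},\qquad-t\partial_t(v+q)=\theta\au{hf}-t\dv_xw.
$$
Also, $w=0$ for $|x|\ge2$. Differentiating $\Phi$ and integrating by parts in $x$, we obtain
\begin{equation}\label{deriv}
-t\Phi'(t)=\lambda\int_{|x|<3}e^{\lambda v}\Big(\theta\au{hf}+\lambda q\au{Df}+\lambda\au{\alpha f}\cdot\au{\beta f}\Big)dx.
\end{equation}
Both $\Phi$ and the right-hand side involve only inner products of $f$ with elements of $L^2(U)$. They therefore converge, locally uniformly in $t$, when $\phi$ converges in $L^2(\R^n_+)$. Hence \eqref{deriv} holds for all $\phi\in\cS(\R^n_+,A)$.

Now measure the deviation of $f$ from the logarithm by
$$
\chi=f-\au f-h/\ve.
$$
By~\eqref{means} and parity,
$$
q=\au{k\chi},\quad\au{Df}=\ve^{-1}+\au{D\chi},\quad\au{\alpha f}=\au{\alpha\chi},\quad\au{\beta f}=\au{\beta\chi}.
$$
Let $\sigma=\sigma_{B_{x,t}}(\phi)=\|\chi+h/\ve\|$. Expanding the square, we find
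$$
\theta\au{hf}=\frac1\ve+\frac{\sigma^2-1-\|\chi\|^2}{2\ve}.
$$
Thus the expression in parentheses in~\eqref{deriv} equals
$$
\frac{1+\lambda q}\ve+\frac{\sigma^2-1}{2\ve}+\Big[\lambda\au{k\chi}\au{D\chi}+\lambda\au{\alpha\chi}\cdot\au{\beta\chi}-\frac{\|\chi\|^2}{2\ve}\Big].
$$
The bracket is non-positive by~\eqref{form}, and $\sigma\le1+A\sqrt t$. Moreover, $|q|\le\|k\|(2+A\sqrt t)$. By~\eqref{lambda}, there is $t_0=t_0(n,A)>0$ such that $1+\lambda q$ lies between two positive constants for $t\le t_0$. For such $t$, then, $\Phi(t)$ is comparable to the integral in the statement, and
$$
-t\Phi'(t)\le\Big(\frac\lambda\ve+C\sqrt t\Big)\Phi(t).
$$
For $t_0\le t\le2$, the bound $\int\phi^2\le A$ gives $|v|\le C$. Integrating the differential inequality from $t_0$ down to $t$ completes the proof.
\end{proof}

Because $\lambda$ is strictly larger than $\ve$, we can reach the endpoint.

\begin{lemma}\label{flat}
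If $\phi\in\cS(\R^n_+,A)$, then $|\{\phi>s\}|\le Ce^{-\ve s}$ for all $s>0$.
\end{lemma}
\begin{proof}
Let $t\le2$. Since $|v(x,t)-\av{\phi}{B_{x,t}}|\le\|K\|\,\sigma_{B_{x,t}}(\phi)\le C$, Corollary~\ref{cor_int} gives
$$
\int_{\frac14B_{x,t}}e^{\lambda\phi}\le Ct^ne^{\lambda v(x,t)}.
$$
Write $y=(y',y_n)$ and let $L_t=\{y\in\BB\colon\frac25t\le y_n\le\frac35t\}$. A point $y\in L_t$ lies in $\frac14B_{x,t}$ whenever $|x-y'|<\frac3{40}t$. Integrating in $x$ and using Lemma~\ref{growth}, we get $\int_{L_t}e^{\lambda\phi}\le Ct^{1-\lambda/\ve}$. The layers $L_{t_j}$ with $t_j=2(2/3)^j$, $j\ge0$, cover $\R^n_+\cap\BB$. Therefore
$$
|\{\phi>s\}|\le C\sum_{j\ge0}\min\big(t_j,\;e^{-\lambda s}t_j^{1-\lambda/\ve}\big).
$$
The terms decay geometrically on both sides of $t_j\approx e^{-\ve s}$, so the sum is at most $Ce^{-\ve s}$.
\end{proof}

\section{Proof of Lemma~\ref{key}}\label{numbers}
We reduce everything to integrals in $z$, estimate them for general $n$, and evaluate them exactly in the low dimensions where the estimates are too crude.

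Let $u=P/S$. On the slice at height $z$, the variable $1-u=|\eta|^2/S$ has the beta law with parameters $a-1$ and $1$. Consequently, the slice averages of $u^2$, $\eta_1^2$, $\eta_1^2u$, and $\eta_1^2u^2$ are, respectively,
$$
\frac2{a(a+1)},\qquad\frac S{2a},\qquad\frac S{2a(a+1)},\qquad\frac S{a(a+1)(a+2)}.
$$
We also need the moments
$$
\au{(1-z)^2}=\frac{a+1}{4a+2},\quad\Big\langle\frac{1-z}z\Big\rangle=\frac a{a-1},\quad\au{S(1-z)^2}=\frac{a(a+2)}{4(2a+1)(2a+3)}.
$$
Put
$$
\omega=W-1,\qquad b=2aW+\theta h,\qquad F=\theta h-2a(1-2z),\qquad\Delta=\au{F^2}.
$$
Then $F=2(Sp\,\omega)'/p$ by~\eqref{ode}. Expanding the square and using~\eqref{theta},
\begin{equation}\label{Delta}
0\le\Delta=\frac{4a^2}{2a+1}-\theta=n+\frac1{n+2}-\theta<\frac12.
\end{equation}
In particular, $\theta<2a$. By~\eqref{Wmom}, $\au{(1-z)^2\omega}=\Delta/(8a)$.

We have $K=2a(1-z)u$, $k=K\omega$, $\alpha=4a\eta/z$, and $\beta=\frac12\eta ub$. The formulas above give
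\begin{gather}
\|\alpha_1\|^2\|\beta_1\|^2=\frac{2a\,\au{Sb^2}}{(a^2-1)(a+2)},\qquad\au{\alpha_1\beta_1}=\frac{a+\theta/(4a)}{a+1}<\frac{2a+1}{2a+2},\label{oddvals}\\
\|k\|^2=\frac{8a}{a+1}\au{(1-z)^2\omega^2},\qquad\|D\|^2=\frac{4a^2(2a-1)}{2a+1},\qquad\au{kD}=\frac{2a\Delta}{a+1}.\label{evenvals}
\end{gather}
Expanding $\omega^2=W^2-2\omega-1$, we can also write
\begin{equation}\label{kexact}
\|k\|^2=\frac{2a}{a+1}\Big(\theta^2J-\frac\Delta a-\frac{2a+2}{2a+1}\Big),\qquad J=\int_0^1\frac{H^2}{z^2p}\,dz.
\end{equation}

Next come two Hardy inequalities. Let $\rho$ be an affine function of $z$. Integration by parts gives $\au{F\rho\omega}=\au{(a(1-2z)\rho-S\rho')\omega^2}$. Since $F\rho\omega-\rho^2\omega^2\le F^2/4$,
$$
\big\langle\big(a(1-2z)\rho-\rho^2-S\rho'\big)\omega^2\big\rangle\le\Delta/4.
$$
The choices $\rho=a(1-2z)$ and $\rho=a(1-2z)-(1-z)$ yield
\begin{equation}\label{hardy2}
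\au{S\omega^2}\le\frac\Delta{8a},\qquad\au{(1-z)\omega^2}\le\frac\Delta{4(a-1)}.
\end{equation}

\smallskip
\emph{Proof of~\eqref{odd} for $n\ge3$.} Write $b=4a(1-z)+2a\omega+F$. By the triangle inequality, \eqref{Delta}, \eqref{hardy2}, and $S\le\frac14$,
$$
\|\alpha_1\|\|\beta_1\|\le\Big(\frac{8a^4}{(a^2-1)(2a+1)(2a+3)}\Big)^{1/2}+\Big(\frac{2a}{(a^2-1)(a+2)}\Big)^{1/2}\Big(\frac{\sqrt a}2+\frac1{\sqrt8}\Big).
$$
For $a\ge2$ the first term is less than $\sqrt2$, and at $a=2$ it is less than $1.105$. The second term decreases in $a$ and is less than $0.613$ at $a=2$. So the left-hand side of~\eqref{odd} is less than $1.105+0.613+\frac56<2.6<\theta$ for $n=3$. For $n\ge4$ it is less than $\sqrt2+0.613+1<3.5<\theta$.

\smallskip
\emph{Proof of~\eqref{even} for $n\ge4$.} By \eqref{Delta}, \eqref{evenvals}, and~\eqref{hardy2}, we have $\|k\|^2<a/(a^2-1)$ and $\au{kD}<a/(a+1)$. Thus $4\|k\|^2<2<\theta$, and
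$$
\|k\|^2\|D\|^2<\frac{4a^3(2a-1)}{(a^2-1)(2a+1)}<4a=2n+2.
$$
For $n\ge5$ we conclude by $\sqrt{2n+2}+1<n-\frac12$. For $n=4$ the middle expression is $500/63$, and $\sqrt{500/63}+\frac57<3.6<\theta$.

\smallskip
\emph{Proof of~\eqref{even} for $n=3$.} Here $p=6S$, $h=\log\frac1z-\frac56$, $\Delta=\frac{28}{65}$, and
$$
H=z^2\Big((3-2z)\log\frac1z-(1-z)\Big).
$$
Using $\int_0^1\log^2z\,\frac{dz}{1-z}=2\zeta(3)$, we find $J=\frac13\zeta(3)-\frac{16}{81}$. Then \eqref{kexact} gives $\|k\|^2=0.1900\ldots$, while $\|D\|^2=9.6$ and $\au{kD}<0.575$. So $\|k\|\|D\|+\au{kD}<2<\theta$ and $4\|k\|^2<1$.

\smallskip
\emph{Proof for $n=2$.} Here $a=\frac32$, $p=\frac8\pi\sqrt S$, $\ve^2=0.539868\ldots$, and $\Delta=\frac94-\theta$. The moments of $\log z$ under the beta laws give
\begin{gather*}
\au{h^2z}=\frac{\ve^2}2-\frac19,\qquad\au{h^2S}=\frac3{16}\Big(\ve^2-\frac{19}{72}\Big),\qquad\au{hz}=-\frac16,\qquad\au{hz^2}=-\frac{29}{192},\\
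\au{h^3}=\psi''(3)-\psi''(3/2)=12\zeta(3)-\frac{55}4.
\end{gather*}
Apply~\eqref{rule} with $g=hz+z$, with $g=hS+z-\frac12z^2$, and with $g=-\frac12h^2$:
$$
\int_0^1Hh=\frac5{18}-\frac{\ve^2}2,\qquad\int_0^1Hh\,(1-2z)=\frac9{64}-\frac{3\ve^2}{16},\qquad\int_0^1\frac{Hh}z=6\zeta(3)-\frac{55}8.
$$
The functions $1/(Sp)$ and $1/(z^2p)$ have antiderivatives
$$
-\frac\pi4\,\frac{1-2z}{\sqrt S}\qquad\text{and}\qquad-\frac\pi{12}\,\frac{(1+2z)\sqrt{1-z}}{z^{3/2}}.
$$
One more integration by parts therefore gives
\begin{gather*}
\int_0^1\frac{H^2}{Sp}=4\int_0^1Hh\,(1-2z)=\frac9{16}-\frac{3\ve^2}4,\\
J=\frac43\int_0^1Hh\Big(\frac1z+1-2z\Big)=8\zeta(3)-\frac{\ve^2}4-\frac{431}{48}=0.50232\ldots
\end{gather*}
It follows that
$$
\au{Sb^2}=\theta^2\Big(\frac94\int_0^1\frac{H^2}{Sp}+3\int_0^1Hh+\au{h^2S}\Big)=\theta^2\Big(\frac{787}{384}-3\ve^2\Big)=1.4749\ldots
$$
Substituting into \eqref{oddvals}--\eqref{kexact}, we obtain
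\begin{gather*}
\|\alpha_1\|\|\beta_1\|<1.006,\qquad\au{\alpha_1\beta_1}<0.724,\\
\|k\|^2<0.251,\qquad\|D\|^2=4.5,\qquad\au{kD}<0.478.
\end{gather*}
The three left-hand sides in Lemma~\ref{key} are thus less than $1.73$, $1.55$, and $1.01$, whereas $\theta>1.85$. The lemma is proved.\qed

\section{Proof for the general case}\label{general}
Let $\Omega$ be a bounded domain with $C^2$ boundary, and let $d(y)=\dist(y,\partial\Omega)$. Constants may now depend on $\Omega$. There is $d_0>0$ such that $d$ is $C^2$ on $\{y\in\overline\Omega\colon d(y)\le d_0\}$; see~\cite[Lemma~14.16]{GT}. We begin with the extremal function.

\begin{lemma}\label{extremal}
For all sufficiently small $\delta>0$, the function $\phi=\log(1+\delta/d)$ satisfies $\|\phi\|_\Omega\le\ve$.
\end{lemma}
\begin{proof}
Let $B\subset\Omega$ have center $x$ and radius $r$. Let $r_0<d_0/4$ be a small number to be chosen below, independently of $\delta$. As $\delta\to0$, we have $\phi\to0$ in $L^2(\Omega)$ and uniformly on compact subsets. This takes care of the balls with $r>r_0$ and of those with $r\le r_0$ and $d(x)\ge d_0/2$.

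For the remaining balls, put $\nu=\nabla d(x)$, $y_0=x-r\nu$, and $z=\nu\cdot(y-y_0)/(2r)$. On $B$, the variable $z$ has density $p$, and $|y-y_0|^2\le4r^2z$. The point $y_0$ lies on the normal segment joining $x$ to $\partial\Omega$, so $\nabla d(y_0)=\nu$. By Taylor's formula,
$$
d(y)=d(y_0)+2rz+O(r^2z),\qquad y\in B.
$$
Since $\phi$ is a $1$-Lipschitz function of $\log d$, it differs on $B$ by at most $Cr$ from
$$
g(z)=\log\Big(1+\frac\delta{d(y_0)+2rz}\Big).
$$
Now $|zg'(z)|\le(1+2rz/\delta)^{-1}$. This is at most $1$ for all $z$, and at most $1-\frac12\min(1,r/\delta)$ for $z\ge\frac12$. The variance of $g(z)$ is half the mean square of $g(z_1)-g(z_2)$, with $z_1$ and $z_2$ independent. Comparing this with the same expression for $\log z$, we find $c=c(n)>0$ such that
$$
\sigma_B(\phi)\le\ve-c\min(1,r/\delta)+Cr.
$$
The right-hand side is at most $\ve$ if both $r_0$ and $\delta$ are at most $c/C$.
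\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\phi$ be as in Lemma~\ref{extremal}. Then $\|\phi/\ve\|_\Omega\le1$, while $e^{\phi}=1+\delta/d$ is not integrable. So the John--Nirenberg constant is at most $\ve$ and is not attained.

For the converse, let $\|\phi\|_\Omega\le1$. Fix a ball $B_0\subset\Omega$, taking $B_0=\BB$ if $\Omega=\BB$, and normalize so that $\av{\phi}{B_0}=0$. By the interior sphere condition, every small ball in $\Omega$ is contained in a ball in $\Omega$ of a fixed radius. The latter can be joined to $B_0$ by a chain of boundedly many overlapping balls. Together with~\eqref{chain}, this gives
\begin{equation}\label{size}
\av{\phi^2}B\le C\log^2\Big(2+\frac1{r(B)}\Big),\qquad B\subset\Omega.
\end{equation}
By Corollary~\ref{cor_int}, the integral of $e^{\ve\phi}$ over any compact subset of $\Omega$ is bounded by a constant independent of $\phi$. It remains to estimate $\phi$ near each boundary point.

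Suppose first that $\Omega=\BB$. Let $\Psi$ be a M\"obius map of $\R^n_+$ onto $\BB$ that sends the origin to the given boundary point. It maps balls to balls. On $\R^n_+\cap2\BB$ its Jacobian is Lipschitz and lies between two positive constants. Hence, for $B\subset\R^n_+\cap2\BB$,
$$
\sigma_B(\phi\circ\Psi)^2\le(1+Cr(B))\,\sigma_{\Psi(B)}(\phi)^2\le1+Cr(B).
$$
In view of~\eqref{size}, Lemma~\ref{cutoff} applies to $\phi\circ\Psi$. By Lemma~\ref{flat},
$$
|\{\phi>s\}\cap\Psi(\R^n_+\cap\tfrac12\BB)|\le Ce^{-\ve s}.
$$
Finitely many such sets cover a neighborhood of $\partial\BB$ in $\BB$, and \eqref{weak} follows.

Now let $\Omega$ be general, and let $\kappa>0$ be small. Move the given boundary point to the origin, rotate, and dilate. We may then assume that
$$
\Omega\cap10\BB=\{y\in10\BB\colon y_n>g(y')\},\qquad g(0)=0,\quad\nabla g(0)=0,\quad|\nabla^2g|\le\kappa.
$$
The map $\Psi(y)=(y',y_n+g(y'))$ preserves volume. Take a ball $B\subset\R^n_+\cap2\BB$ with diameter $t$ and lowest point $y_0$. Let $\nu$ be the upward unit normal to the graph of $g$ at $y_0'$. For $y\in B$ we have $|y-y_0|^2<t\,(y-y_0)_n$. By Taylor's formula, $w=\Psi(y)-\Psi(y_0)$ therefore satisfies
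$$
|w|\le(1+C\kappa)|y-y_0|,\qquad\nu\cdot w\ge(1-C\kappa)(y-y_0)_n.
$$
Here and in the next two displays, $C$ depends only on $n$. It follows that
$$
\Psi(B)\subset B':=\Psi(y_0)+\{w\colon|w|^2<(1+C\kappa)\,t\,\nu\cdot w\}.
$$
For small $\kappa$, the ball $B'$ lies in $10\BB$ and above the graph, so $B'\subset\Omega$. Consequently,
$$
\sigma_B(\phi\circ\Psi)\le\big(|B'|/|B|\big)^{1/2}\le1+C\kappa.
$$
By~\eqref{size}, we can apply Lemmas~\ref{cutoff} and~\ref{flat} to $\phi\circ\Psi/(1+C\kappa)$. Given $\lambda<\ve$, choose $\kappa$ so that $\lambda<\ve/(1+C\kappa)$. After a finite covering of the boundary, we conclude that $\av{e^{\lambda\phi}}\Omega$ is bounded independently of $\phi$. The same is true for $-\phi$. So $\av{\phi}\Omega$ is bounded as well, and \eqref{JN} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rearr}]
Take the function of Lemma~\ref{extremal} with $\Omega=\BB$. Then $\|\phi\|_\BB\le\ve$ and
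$$
\phi^*(t)=\log\Big(1+\frac\delta{1-(1-t)^{1/n}}\Big)=\log\frac{n\delta}t+O(t),\qquad t\to0.
$$
The standard deviation of $\log t$ on $(0,\tau)$ is $1$ for every $\tau$. Letting $\tau\to0$, we get $\|\phi^*\|_I\ge1$. The second inequality follows from~\eqref{theta}.
\end{proof}

\end{document}
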